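\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Herglotz--Noether theorem in Einstein space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1910, Herglotz and Noether proved that a rigid motion in Minkowski space-time either has no rotation or follows the orbits of a Killing field. Whether this remains true in Einstein space-times was studied in the 1960s and left undecided. We prove that it holds in every smooth four-dimensional Einstein space-time, with any cosmological constant and with no assumption on the Weyl tensor. A rigid motion is locally a submersion with one-dimensional fibers, and we show that rotation forces its integrability data to be constant along the fibers. We also show that the Riemannian analogue is false.
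\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a timelike unit vector field on a four-dimensional Lorentzian manifold $(M,g)$. Following Born \cite{Born}, $u$ is called a \emph{rigid motion} if
\[
\mathcal L_u\,(g+u^\flat\otimes u^\flat)=0 .
\]
Equivalently, the flow lines are locally the fibers of a semi-Riemannian submersion onto a Riemannian $3$-manifold. The motion is \emph{irrotational} if $u^\perp$ is integrable. It is \emph{isometric} if, near every point, a positive multiple of $u$ is a Killing field.

Herglotz \cite{Her} and Noether \cite{Noe} proved that every rigid motion in Minkowski space-time is irrotational or isometric. Some curvature condition is needed for this, since $\phi^*h-\theta^2$ carries a rigid motion for any submersion $\phi$ onto $(N^3,h)$ and any $1$-form $\theta$ that is nonzero on the fibers. The natural question in general relativity is the following.

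\begin{problem}[cf. \cite{PW,Boy,WE1}]\label{prob}
Does the Herglotz--Noether theorem hold in space-times satisfying $\Ric=\Lambda g$?
\end{problem}

The problem was studied by Pirani and Williams \cite{PW} and by Boyer \cite{Boy}, and it has been known since then that the length of the vorticity is constant along the flow lines. Wahlquist and Estabrook \cite{WE1} showed that a rotating rigid motion in an Einstein space-time obeys a closed first order system with algebraic constraints, but did not decide whether it must be isometric. They also proved the theorem for conformally flat space-times \cite{WE2}. Criteria for a rigid motion to be isometric were given by Mason and Pooe \cite{MP}. To our knowledge, Problem \ref{prob} has remained open.

In Riemannian geometry, the constant curvature case is due to Gromoll and Grove \cite{GG}. Pantilie and Wood \cite{PaW} classified harmonic morphisms with one-dimensional fibers on Einstein manifolds. In their setting, the mean curvature of the fibers is a gradient by hypothesis, whereas here this is what has to be proved.

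Our starting point is the work of Maeta and Shito \cite{MS} on biharmonic Riemannian submersions from space forms, which builds on \cite{WO,AO}. They prove that the integrability data are constant along the fibers, pass to a frame adapted to these data, and differentiate an algebraic identity until it becomes contradictory. We apply this scheme with the Einstein equation in place of constant curvature, and obtain an affirmative answer to Problem \ref{prob}.

\begin{theorem}\label{main}
Let $(M^4,g)$ be a smooth connected Lorentzian manifold with $\Ric=\Lambda g$, $\Lambda\in\mathbb R$. Then every smooth rigid motion on $M$ is irrotational or isometric.
\end{theorem}

No analyticity or completeness is assumed. In particular, nothing can rotate rigidly in a vacuum space-time without local Killing fields.

\begin{remark}
The signature is essential. Let $E_1,E_2,E_3$ be left-invariant fields on $SU(2)$ with $[E_1,E_2]=E_3$ cyclically, let $s_1,s_2,s_3$ be the dual forms, and put $W=\sqrt{t^3-t}$. The Riemannian metric on $(1,\infty)\times SU(2)$ with
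\[
g^{-1}=4W\partial_t^2+W^{-1}\{t(E_1^2+E_2^2+E_3^2)+E_1^2-E_3^2\}
\]
is one of the Ricci-flat metrics of Belinskii, Gibbons, Page and Pope \cite{BGPP}. For $Z=E_1+E_3$ we have $\mathcal L_Zg^{-1}=2W^{-1}Z\odot E_2$, where $\odot$ is the symmetrized product. So the orbits of $Z$ are locally the fibers of a Riemannian submersion. The distribution $Z^\perp$ is nowhere integrable, because $Z^\flat$ is a contact form on each $\{t\}\times SU(2)$. A multiple $fZ$ is Killing only if $d\log f=s_2/t$, and this form is not closed.
\end{remark}

The main difficulty is that the Einstein equation gives only traces of the identities used in \cite{MS}. Their derivatives contain the unknown curvature of the base. We avoid eliminating this curvature by working where it is negligible, namely at the complex poles of the data, in the spirit of the Kovalevskaya--Painlev\'e analysis. The proof has four steps.

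\medskip\noindent
\textbf{Step 1: A closed system in an adapted frame (Lemmas \ref{system} and \ref{null}).}
We suppose that the vorticity is not constant along the fibers, and adapt the frame to its direction $n$. We obtain a closed system for seven functions, together with algebraic constraints, and we solve the leading parts of the constraints.

\medskip\noindent
\textbf{Step 2: Algebraic dependence on $n$ (Lemmas \ref{bounds} and \ref{algebraic}).}
Step 1 restricts the possible poles of the seven functions. We deduce that all of them are algebraic functions of $n$ over the field of basic functions.

\medskip\noindent
\textbf{Step 3: The poles of the vorticity (Lemmas \ref{poles} and \ref{trig}).}
We show that $n$ moves on an algebraic curve on which $u$ is a regular vector field. The data are then trigonometric polynomials of degree one along the fibers.

\medskip\noindent
\textbf{Step 4: The contradiction.}
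Comparing Fourier coefficients gives a unit Killing field of the base along which the Ricci curvature is negative. This is impossible. The Lorentzian signature is used only in this step.

\section{Preliminaries}

We allow both signs $\eps=g(u,u)=\pm1$. Locally there is a submersion $\phi:M\to(N^3,h)$, with $N$ oriented, such that $g=\phi^*h+\eps\theta^2$ and $\theta(u)=1$. We identify horizontal vectors with elements of $\phi^*TN$, and write $X\cdot Y$ and $X\times Y$ for their products. Let $\nabla$ be the pull-back of the Levi-Civita connection of $h$. The operators $\dv$ and $\curl$ are formed with horizontal derivatives, and a dot denotes $\nabla_u$. A tensor is \emph{basic} if its dot vanishes.

The \emph{integrability data} are the horizontal fields $\kappa$ and $w$ defined by
\begin{equation}\label{br}
[u,X]=\dot X+(\kappa\cdot X)u,\qquad
[X,Y]=\nabla_XY-\nabla_YX-2\,w\cdot(X\times Y)\,u
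\end{equation}
for horizontal $X,Y$. Here $w$ is the vorticity, and the motion is irrotational exactly when $w=0$. In the notation of \cite{MS}, $\sigma_{ij}=w\cdot(e_i\times e_j)$, and $\kappa$ has the opposite sign. Put $\rho=|w|$ and $v=\dot w$. The Jacobi identity gives $\curl\kappa=-2v$ and $\dv w=\kappa\cdot w$.

By O'Neill's formulas \cite{ON}, $\Ric^M(u,X)=\pm(\curl w+2\kappa\times w)\cdot X$, and
\begin{align*}
\Ric^M&=\Ric^N-\operatorname{Sym}\nabla\kappa-\kappa\otimes\kappa-2\eps(\rho^2h-w\otimes w)\quad\text{on }u^\perp,\\
\eps\Ric^M(u,u)&=2\eps\rho^2-\dv\kappa-|\kappa|^2 .
\end{align*}
Assume $\Ric^M=\Lambda g$. Taking a trace gives $6\eps\rho^2=\operatorname{Scal}^N-2\Lambda$. Hence $\rho$ and
\begin{equation}\label{T}
T=\Ric^N-(\Lambda+2\eps\rho^2)h
\end{equation}
are basic, and $\operatorname{tr}T=-\Lambda$. The remaining equations are
\begin{gather}
\nabla_X\kappa\cdot Y=T(X,Y)-(\kappa\cdot X)(\kappa\cdot Y)+2\eps(w\cdot X)(w\cdot Y)-v\cdot(X\times Y),\label{K}\\
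\dv w=\kappa\cdot w,\qquad \curl w=-2\kappa\times w.\label{W}
\end{gather}

We take the curl of \eqref{K} in $X$. By \eqref{br}, the left side gives
\[
\epsilon_{lki}\nabla_k\nabla_i\kappa_j=-G_{lm}\epsilon_{mjn}\kappa_n-2w_l\dot\kappa_j,
\]
where $G=T-\eps\rho^2h$ is the Einstein tensor of $N$. Differentiating \eqref{W} along $u$ gives $\dv v=w\cdot\dot\kappa$. Using \eqref{K} and \eqref{W} once more, we obtain
\begin{equation}\label{V}
\nabla_Xv\cdot Y=(w\cdot\dot\kappa+\kappa\cdot v)X\cdot Y-2(\dot\kappa\cdot X)(w\cdot Y)-3(\kappa\cdot X)(v\cdot Y)+\cR(X,Y),
\end{equation}
where
\begin{equation}\label{R}
\begin{aligned}
\cR(X,Y)={}&T(X,\kappa\times Y)+T(Y,\kappa\times X)-Y_l\epsilon_{lki}(\nabla_kT_{ij})X_j\\
&+\eps\rho^2\kappa\cdot(Y\times X)-2\eps\{(w\cdot X)\,(w\times\kappa)\cdot Y+\nabla_{w\times Y}w\cdot X\}.
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{The standing assumption.}
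Until the end of Lemma \ref{trig}, we assume that $w\ne0$ and $v\neq0$ at some point. Choose coordinates $(x^1,x^2,x^3,t)$ centered there, with fibers $x=\mathrm{const}$, and replace every function by its Taylor series. All the identities above remain valid.

The fraction field of $\mathbb R[[x]]$ is formally real. Let $\K_0$ be a real closure of it, and let $\K=\K_0(i)$, which is algebraically closed. Horizontal derivatives, $u$ and complex conjugation extend to $\K((t))$. The elements annihilated by $u$ are those of $\K$, which we again call basic. Inner products are extended bilinearly.

Put $n=w/\rho$ and $L=\nabla\log\rho$. Let $F_0$ be the field generated over $\K$ by the components of $n$ in a basic frame. Since $n\cdot n=1$ and $\dot n\ne0$, its transcendence degree $\td F_0$ over $\K$ is $1$ or $2$.

\medskip\noindent
\textbf{Adapted frames.}
Choose basic vectors $\pi,e_0,\ell_0$ with $\pi\cdot\ell_0=e_0\cdot e_0=1$, all other products zero, and $n\cdot\pi\ne0$. Define
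\begin{equation}\label{frame}
y=n\cdot\pi,\quad \zeta=\frac{n\cdot e_0-1}{y},\quad
\ell=\ell_0+\zeta e_0-\tfrac12\zeta^2\pi,\quad e=e_0-\zeta\pi .
\end{equation}
Then $(\pi,e,\ell)$ has the same products as $(\pi,e_0,\ell_0)$, $n=e+y\ell$, and $F_0=\K(y,\zeta)$. The null vectors $m_-=\ell$ and $m_+=2\pi-2ye-y^2\ell$ are orthogonal to $n$, and $m_+\cdot m_-=2$. We choose the sign of $e_0$ so that $n\times m_\pm=\mp im_\pm$. Conjugation exchanges $m_+$ and $m_-$ up to factors in $F_0$. The subscripts $3,+,-$ denote components along $n,m_+,m_-$.

Put $U=\rho u$ and $\omega_\pm(Y)=m_\pm\cdot\nabla_Yn$. Our seven \emph{variables} are
\[
p=\kappa\cdot n,\qquad k_\pm=\kappa\cdot m_\pm,\qquad \sigma_\pm=\omega_\pm(m_\pm),\qquad v_\pm=v\cdot m_\pm=\omega_\pm(U).
\]
By \eqref{W}, the other components of $\nabla n$ are
\begin{equation}\label{btheta}
b_\pm:=\omega_\pm(n)=2k_\pm+L_\pm,\qquad \vartheta:=\omega_\pm(m_\mp)=p-L_3 .
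\end{equation}
Let $F$ be the field generated over $F_0$ by the variables. It is stable under conjugation.

The variables $p,k_\pm,\sigma_\pm,v_\pm$ have \emph{weights} $1,1,1,2$ and \emph{spins} $0,\pm1,\pm2,\pm1$. A \emph{basic factor} is $\eps\rho^2$, of weight $2$, or a component of $\nabla^jL$ or $\nabla^jT$, of weight $j+1$ or $j+2$ respectively. Its spin is the number of indices $+$ minus the number of indices $-$, so its absolute value is at most the weight.

We write $D,\delta_\pm,U$ for the derivatives along $n,m_\pm,U$. As in the formalism of Geroch, Held and Penrose \cite{GHP}, they act on quantities with spin through the connection induced on $n^\perp$. Thus we compute with the rule $Ym_\pm=-\omega_\pm(Y)n$. They raise the weight by $1,1,2$. The symbol $\equiv$ means equality up to a polynomial in the variables and the basic factors which has the same weight and spin, and each term of which contains a basic factor.

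\medskip\noindent
\textbf{Degrees.}
A \emph{degree} on a field is a function $\deg$ with values in $\mathbb R\cup\{-\infty\}$ such that $-\deg$ is a valuation. If $f\in F$ is transcendental over a subfield containing $\K$, there is a discrete degree, trivial on that subfield, with $\deg f>0$. The degree of a tensor is the largest degree of its components.

If $\deg f\le\gamma$, then $f$ has a \emph{class in degree $\gamma$} in the associated graded ring, which is a domain. The class is zero exactly when $\deg f<\gamma$. We denote classes by the same letters. We write $O(f_1,\dots,f_j)$ for an element of degree at most $\max(0,\deg f_1,\dots,\deg f_j)$. An operator $Y$ has \emph{order at most $q$} if $\deg Yf\le\deg f+q$ for all $f$.

\section{Lemmas and the proof of the main theorem}

We first derive the closed system and its constraints. In a different notation, the existence of such a system goes back to \cite{WE1}.

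\begin{lemma}\label{system}
We have $\delta_\mp\sigma_\pm\equiv\delta_\pm p\mp4iv_\pm$ and
\begin{equation}\label{table}
\begin{aligned}
Dp&\equiv2k_+k_--p^2,&\delta_\pm p&\equiv\tfrac12\sigma_\pm k_\mp-\tfrac12pk_\pm\mp iv_\pm,\\
Dk_\pm&\equiv-3pk_\pm\pm iv_\pm,&\delta_\pm k_\pm&\equiv-p\sigma_\pm-k_\pm^2,\\
D\sigma_\pm&\equiv-3p\sigma_\pm-6k_\pm^2,&\delta_\mp k_\pm&\equiv-p^2-k_+k_-,\\
Dv_\pm&\equiv-3pv_\pm,&\delta_\pm v_\pm&\equiv-3k_\pm v_\pm,\\
Up&\equiv2(k_-v_++k_+v_-),&\delta_\mp v_\pm&\equiv k_\mp v_\pm+4k_\pm v_\mp,\\
Uk_\pm&\equiv\tfrac14\sigma_\pm v_\mp-\tfrac34pv_\pm,&U\sigma_\pm&\equiv-4k_\pm v_\pm .
\end{aligned}
\end{equation}
The variables satisfy the constraints
\begin{align}
16k_+k_-+3p^2+\sigma_+\sigma_-&\equiv0,\label{C0}\\
6v_\pm^2\pm i\{\sigma_\pm(3k_\mp v_\pm+2k_\pm v_\mp)-pk_\pm v_\pm\}&\equiv0,\label{C1}\\
\sigma_\pm k_\mp v_\mp+p(10k_\mp v_\pm+9k_\pm v_\mp)\pm6iv_+v_-&\equiv0.\label{C2}
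\end{align}
Moreover, $Uv_\pm$ are polynomials in the variables and the basic factors, and $F$ is closed under $u$ and under horizontal derivatives.
\end{lemma}

\begin{proof}
For any direction $Y$,
\begin{equation}\label{exact1}
\begin{gathered}
Yp=\nabla_Y\kappa\cdot n+\tfrac12\{\omega_-(Y)k_++\omega_+(Y)k_-\},\\
Yk_\pm=\nabla_Y\kappa\cdot m_\pm-\omega_\pm(Y)p,\qquad Yv_\pm=\nabla_Yv\cdot m_\pm .
\end{gathered}
\end{equation}
With \eqref{K} and \eqref{btheta}, this gives the horizontal derivatives of $p$ and $k_\pm$. Since $v\cdot n=0$ and $w\cdot\dot\kappa+\kappa\cdot v=Up$, equation \eqref{V} with $Y=n$ reads
\begin{equation}\label{exact2}
2\,\nabla_U\kappa\cdot X=(Up)\,n\cdot X+\tfrac12\{\omega_-(X)v_++\omega_+(X)v_-\}+\cR(X,n).
\end{equation}
This gives $Up$ and $Uk_\pm$. Equation \eqref{V} with $Y=m_\pm$ then gives the horizontal derivatives of $v_\pm$. By \eqref{br},
\[
U\sigma_\pm=\delta_\pm v_\pm+(k_\pm-L_\pm-b_\pm)v_\pm .
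\]

The Ricci identity for $n$, applied to the pairs $(n,m_\pm)$, $(m_+,m_-)$ and $(n,m_-)$, gives
\begin{gather*}
D\sigma_\pm\equiv\delta_\pm b_\pm-b_\pm^2-\vartheta\sigma_\pm,\qquad
\delta_\mp\sigma_\pm\equiv\delta_\pm\vartheta\mp4iv_\pm,\\
D\vartheta-\delta_-b_++b_+b_-+\tfrac12(\sigma_+\sigma_-+\vartheta^2)\equiv0 .
\end{gather*}
This completes the list of derivatives and proves \eqref{C0}.

On a quantity $f$ of spin $s$, we have, up to a term containing the curvature of $N$,
\begin{equation}\label{comm}
[D,\delta_\pm]f=-b_\pm Df-\tfrac12\sigma_\pm\delta_\mp f-\tfrac12\vartheta\,\delta_\pm f\pm\tfrac s2(\vartheta b_\pm-\sigma_\pm b_\mp)f .
\end{equation}
By \eqref{R}, the exact expressions for $Dv_\pm$ and $\delta_\mp v_\pm$ contain neither $\sigma_+$ nor $\sigma_-$. So the unknown derivatives $\delta_\pm\sigma_\pm$ do not occur when we apply \eqref{comm} to $v_+$ or $v_-$. For $[D,\delta_+]v_+$ we get
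\[
\tfrac{15}2pk_+v_++\tfrac32\sigma_+k_-v_+-6iv_+^2\equiv\tfrac{17}2pk_+v_+-\tfrac32\sigma_+k_-v_+-2\sigma_+k_+v_- ,
\]
and for $[D,\delta_-]v_+$ we get
\[
-\tfrac92pk_-v_+-12pk_+v_-+\tfrac32\sigma_-k_+v_++6iv_+v_-\equiv\tfrac92pk_-v_+-2pk_+v_-+\tfrac52\sigma_-k_+v_+ .
\]
These and their conjugates are \eqref{C1} and \eqref{C2}.

The commutator $[\delta_+,\delta_-]$ equals $4iU$ plus a polynomial term of order zero, so $Uv_\pm$ are polynomials. Finally, $\sigma_+$ and $\sigma_-$ vanish together, by conjugation. If they are nonzero, differentiating \eqref{C0} shows that $\delta_\pm\sigma_\pm\in F$.
\end{proof}

Let $D_0$ be the derivation of the polynomial ring in the variables defined by the right sides of the formulas for $D$ in \eqref{table}. The operator $D$ preserves the ideal generated by the basic factors. Hence $C\equiv0$ implies $D_0^jC\equiv0$ for all $j$.

\begin{lemma}\label{null}
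Consider a point, with coordinates in an extension field of $\mathbb C$, at which $D_0^jC=0$ for all $j\ge0$ and all left sides $C$ of \eqref{C0}--\eqref{C2}. Then $p=v_+=v_-=0$ at this point, and either $k_-=\sigma_-=0$ or $k_+=\sigma_+=0$.
\end{lemma}

\begin{proof}
We work on the formal integral curve of $D_0$ through the point. Its coordinates lie in a ring of power series, which is a domain, and the constraints hold identically. A prime denotes $D_0$.

Put $H=v_+v_-$ and $k_\mp v_\pm=Q\pm iR$. Then $H'=-6pH$, $Q'=-6pQ$ and $R'=-6pR-H$. Multiplying \eqref{C1} by $k_\mp v_\mp$ and using \eqref{C2}, we obtain
\[
Q(3H+2pR)=0,\qquad HR=8pQ^2 .
\]
Suppose $H\ne0$. If $Q=0$, then $R=0$, so $H=-R'=0$. If $Q\neq0$, then $p\ne0$ and $R^2=-12Q^2$, so $0=(R/Q)'=-H/Q$. Both are absurd. Hence $H=0$, and by symmetry we may take $v_-=0$.

Suppose $v_+\ne0$. Then $pk_-=0$ by \eqref{C2}. If $k_-\ne0$, then $p=0$, so $k_+=0$ by the formula for $p'$, and $v_+=0$ by the formula for $k_+'$. Hence $k_-=0$, and \eqref{C1} becomes $6v_+=ipk_+$. Differentiating this gives $-18pv_+=-25pv_+$. So $p=0$, and again $v_+=0$. We conclude that $v_\pm=0$.

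Now put $P=k_+k_-$, $\Sigma=\sigma_+\sigma_-$ and $J=\frac12(\sigma_-k_+^2+\sigma_+k_-^2)$. Then
\[
p'=2P-p^2,\quad P'=-6pP,\quad \Sigma'=-6p\Sigma-12J,\quad J'=-9pJ-6P^2 .
\]
Two differentiations of \eqref{C0} give $J=p(P+p^2)$ and $4P^2+4p^2P+3p^4=0$. If $p\ne0$, then $P/p^2$ is a nonzero constant. This forces $p'=-3p^2$, that is, $P=-p^2$, which violates the last equation. Hence $p=P=\Sigma=J=0$, and the lemma follows.
\end{proof}

The next lemma turns this into bounds on poles.

\begin{lemma}\label{bounds}
\textup{(i)} Let $\deg$ be a degree on $F$, trivial on $F_0$, for which some variable has positive degree. After exchanging $+$ and $-$ if necessary, $\beta=\max(\frac12\deg k_+,\frac13\deg\sigma_+)$ is positive, and a variable of weight $j$ and spin $s$ has degree at most $(j+s)\beta$. That is,
\begin{equation}\label{bd}
\begin{gathered}
\deg\sigma_+,\ \deg v_+\le3\beta,\qquad \deg k_+\le2\beta,\qquad \deg p,\ \deg v_-\le\beta,\\
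\deg k_-\le0,\qquad \deg\sigma_-\le-\beta .
\end{gathered}
\end{equation}
\textup{(ii)} If $T$ is a multiple of $h$, then $\td F_0=1$.
\end{lemma}

\begin{proof}
(i) For real $\tau$, let $S(\tau)$ be the maximum of $(\deg f-s\tau)/j$ over the variables $f$, where $j$ and $s$ are the weight and spin of $f$. Suppose $S(\tau)>|\tau|$, and take the class of each variable in degree $jS(\tau)+s\tau$.

A basic factor of weight $j'$ and spin $s'$ has degree at most $0<j'S(\tau)+s'\tau$. So the terms containing a basic factor drop out of the constraints and of their $D$-derivatives, and Lemma \ref{null} applies to the classes. Therefore the maximum is attained either only among $k_+,\sigma_+$, or only among $k_-,\sigma_-$.

Since $S(0)>0$, we may assume that the first alternative holds at $\tau=0$. By continuity it persists for $\tau\geq0$ as long as $S(\tau)>\tau$. There we have $S(\tau)=\max(\deg k_+-\tau,\deg\sigma_+-2\tau)$. Hence $S(\beta)=\beta$, which is \eqref{bd}.

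(ii) By Schur's lemma, $\rho$ and $T/h$ are real constants, so all nonzero basic factors are constants of spin zero. The argument of (i) now applies to any degree trivial on $\mathbb C$, as long as $S(\tau)>0$. It yields a $\tau$ with $S(\tau)\le0$. So a polynomial of spin zero in the variables never has positive degree, and is therefore a complex number.

In particular, $v\cdot v$ and $\nabla_Uv\cdot(n\times v)$ are constants. Since $\nabla_Un=v$, we get $\nabla_Uv=-(v\cdot v)n+c\,n\times v$ with $c$ constant. Then $\xi=n\times v+cn$ is a nonzero basic vector with $\xi\cdot n=c$. Hence $\td F_0=1$.
\end{proof}

We say that a degree as in (i) has \emph{type $+$} if \eqref{bd} holds without the exchange, and \emph{type $-$} otherwise. Conjugation reverses the type.

\begin{lemma}\label{algebraic}
The field $F$ is algebraic over $F_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a degree of type $+$.

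Assume first that $\td F_0=1$, and take a nonbasic $z\in F_0$. Then $\omega_\pm(Y)=\tau_\pm\,Yz+O(1)$ for $Y=n,m_\pm$, where $\tau_\pm=v_\pm/Uz\in F_0$. Both $\tau_\pm$ are nonzero, because $v_+v_-=v\cdot v\neq0$. Hence $b_+=O(b_-)$ and $\sigma_+=O(\vartheta)$. This gives $\deg k_+\le0$ and $\deg\sigma_+\le\beta$, contrary to the definition of $\beta$.

Thus $\td F_0=2$. By Lemma \ref{bounds}(ii), $T$ is not a multiple of $h$. Since $\zeta$ is transcendental over $\K$, it follows that
\[
f:=T_{--}=T(\ell,\ell)\ne0 .
\]
Also $\sigma_\pm\neq0$. Otherwise $\deg k_+=2\beta$, and $k_+^2$ would be the only term of top degree in the equation $D\sigma_+=0$.

We claim that $F$ is algebraic over $F_0(\sigma_+)$. If not, consider the degrees trivial on $F_0(\sigma_+)$ for which some variable has positive degree. Such degrees exist. They all have type $+$, since type $-$ requires $\deg\sigma_+<0$. So they all satisfy $\deg\sigma_-<0$. Then $\sigma_-$ is transcendental over $F_0(\sigma_+)$, and one of them has $\deg\sigma_->0$, a contradiction. Thus $F$ is a function field of one variable over $F_0$.

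\smallskip\noindent
\emph{Case 1: $p$ and $k_\pm$ are algebraic over $F_0$.}
By the chain rule,
\[
\nabla_Y\kappa=\omega_+(Y)\kappa^++\omega_-(Y)\kappa^-+\kappa^0(Y),
\]
where $\kappa^0$ vanishes on $u$ and all coefficients are algebraic over $F_0$. For a degree of type $+$, we have $\deg\sigma_+>0$. The only term of the symmetric part of \eqref{K} that can have positive degree is $\frac12\sigma_+\,m_-\odot\kappa^+$. So $\kappa^+=0$, and likewise $\kappa^-=0$. Then $\kappa$ is basic, and so is $v=-\frac12\curl\kappa$. The relation $v\cdot n=0$ contradicts $\td F_0=2$.

\smallskip
In the remaining cases, we fix a degree of type $+$ with
\[
r:=\max(\deg k_+,\deg p)>0 .
\]
Let $Y$ be an $F$-linear combination of $D,\delta_\pm,U$ with $\omega_+(Y)=0$. Let $\gamma(Y)$ be the largest degree of $\omega_-(Y)$ and the horizontal components of $Y$. Take $z\in F$ of positive degree, and expand the elements of $F$ as Puiseux series in $1/z$ with coefficients algebraic over $F_0$. The derivatives $Yy$ and $Y\zeta$, and the connection form of $n^\perp$, are $F_0$-linear in $\omega_\pm(Y)$ and the horizontal components of $Y$. Therefore
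\begin{equation}\label{euler}
\deg\Big(Yf_1-\frac{Yz}{z}\,z\partial_zf_1\Big)\le\deg f_1+\gamma(Y)\qquad(f_1\in F).
\end{equation}
In particular, \emph{if $\gamma(Y)\le q$ and $\deg Yz\le\deg z+q$ for one $z$ of positive degree, then $Y$ has order at most $q$.}

\smallskip\noindent
\emph{Case 2: $\deg k_+=2\beta$.}
Take the class of each quantity of weight $j$ and spin $s$ in degree $(j+s)\beta$. Only basic factors with $j+s=0$ survive. By \eqref{exact1}, \eqref{exact2} and \eqref{R}, the formulas for $Dk_+$, $Dv_+$, $D\sigma_+$, $\delta_+p$, $\delta_+k_+$, $\delta_+v_+$, $Uk_+$ and $U\sigma_+$ in \eqref{table} hold for the classes as they stand, while
\begin{gather*}
Dp=2k_+k_-+\tfrac12L_-k_+-p^2,\qquad Up=2(k_-v_++k_+v_-)+\tfrac12L_-v_+,\\
Uk_-=\tfrac14\sigma_-v_+-\tfrac34pv_--\tfrac i4fk_+ .
\end{gather*}

In \eqref{C1} with the upper sign, the braces gain the term $L_-\sigma_+v_+$. It comes from $b_-$ and $\delta_-v_+$ in \eqref{comm}. The terms coming from $\cR$ or from the curvature of $N$ do not contribute: by spin, a surviving one would be a multiple of $f\sigma_+^2$, and they are at most linear in $\sigma_+$.

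The operators $Y_1=\delta_+-(\sigma_+/b_+)D$ and $Y_2=U-(v_+/b_+)D$ satisfy $\omega_+(Y_a)=0$ and $\gamma(Y_a)\le\beta$. By homogeneity we may normalize the class of $k_+$ to be $1$. Then the classes of $Y_ak_+$ are
\[
\lambda_1=-1+\tfrac12p\sigma_+-\tfrac i2\sigma_+v_+,\qquad
\lambda_2=\tfrac14\sigma_+v_-+\tfrac34pv_+-\tfrac i2v_+^2 .
\]
By \eqref{euler} with $z=k_+$, the operator $Y_a$ multiplies the class of a variable in degree $j\beta$ by $\frac j2\lambda_a$. Applying this to $Y_1v_+$, $Y_2\sigma_+$, $Y_1p$ and $Y_2p$ gives
\begin{align}
(-3+\tfrac32p\sigma_+)v_+&=\tfrac32\lambda_1v_+,\label{b1}\\
(-1+\tfrac32p\sigma_+)v_+&=\tfrac32\lambda_2\sigma_+,\label{b2}\\
-\sigma_+(k_-+\tfrac12L_-)-p-2iv_++p^2\sigma_+&=\lambda_1p,\label{b3}\\
(k_-+\tfrac14L_-)v_++2v_-+\tfrac12p^2v_+&=\tfrac12\lambda_2p.\label{b4}
\end{align}

Suppose that the class of $v_+$ is nonzero, and put $\tau=p\sigma_+$. By \eqref{b1}, $\lambda_1=\tau-2$ and $i\sigma_+v_+=2-\tau$. In particular $\sigma_+\ne0$ and $\tau\neq2$. Equations \eqref{b2}, \eqref{b3} and \eqref{b4} give in turn
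\[
\sigma_+^2v_-=(\tfrac43-\tau)v_+,\quad
\sigma_+^2(k_-+\tfrac12L_-)=3\tau-4,\quad
\sigma_+^2(k_-+\tfrac14L_-)=\tfrac53\tau-\tfrac83 .
\]
Multiplied by $i\sigma_+/v_+$, the constraint \eqref{C1} becomes
\[
0=6(2-\tau)-\{\sigma_+^2(3k_-+L_-)+2(\tfrac43-\tau)-\tau\}=\tfrac{28}3(2-\tau),
\]
a contradiction.

So the class of $v_+$ is zero. Then \eqref{b2} gives $\lambda_2=0$, and \eqref{b4} gives $v_-=0$. Hence the class of $Y_2k_-$ is $-\frac i4f$. It vanishes by \eqref{euler}, which contradicts $f\neq0$.

\smallskip\noindent
\emph{Case 3: $\deg k_+<2\beta$.}
Now $\deg\sigma_+=3\beta$ and $r<2\beta$. From \eqref{exact1}, \eqref{exact2}, \eqref{R} and \eqref{bd} we read off
\begin{align*}
Dp&=O(p^2,k_+),&\delta_+p&=O(\sigma_+),\\
\delta_-p&=O(v_-,\sigma_-k_+,p),&Up&=O(v_+,k_+v_-,v_-,k_+),\\
Dk_+&=iv_++O(pk_+,p),&\delta_+k_+&=O(p\sigma_+,k_+^2),\\
Dk_-&=-iv_-+O(p),&\delta_+k_-&=O(p^2,k_+),\\
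Dv_+&=O(pv_+,k_+,p),&\delta_+v_+&=O(k_+v_+,\sigma_+),\\
Dv_-&=-\tfrac i2fk_++O(pv_-,p),&\delta_+v_-&=O(v_+,k_+v_-,v_-,k_+,p),\\
\delta_-v_-&=2ifp+O(v_-),&Uk_+&=\tfrac14\sigma_+v_-+O(pv_+,v_+,k_+,p).
\end{align*}
Put $q_0=\max(\deg p,0)$ and $q=\max(q_0,2r-3\beta)$. Note that $r+q_0<3\beta$. We use the operators
\[
Z_1=D-\frac{b_+}{\sigma_+}\delta_+,\qquad Z_2=\delta_--\frac{\vartheta}{\sigma_+}\delta_+,\qquad Z_3=U-\frac{v_+}{\sigma_+}\delta_+ .
\]
They satisfy $\omega_+(Z_a)=0$ and $\gamma(Z_1),\gamma(Z_2)\le0$.

The elements $Z_1p$ and $Z_1k_+-iv_+$ have degree at most $r+q$, and $\deg Z_1v_+\le\max(\deg v_++q,r)$. If $\deg v_+>r+q$, then $Z_1$ has order at most $q$, by \eqref{euler} with $z=v_+$. The formula for $Z_1k_+$ then gives $\deg v_+\le r+q$ after all. So this bound holds in any case. One of $p,k_+$ has degree $r>0$, and we conclude that $Z_1$ has order at most $q$.

Next, $Z_1k_-+iv_-$ has degree at most $q$, so $\deg v_-\le q$. Then $Z_1v_-+\frac i2fk_+$ has degree at most $2q$, so $r\le2q$. Since $2(2r-3\beta)<r$, we must have $q=q_0=\deg p>0$.

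It follows that $\deg Z_2p\le q$, so $Z_2$ has order at most $0$. If $\deg v_-<q$, then $Z_2v_--2ifp$ and $Z_2v_-$ both have degree less than $q$, which is impossible. Hence $\deg v_-=q$.

Finally, $\gamma(Z_3)\le q\le r$ and $\deg Z_3p\le r+q$. So $Z_3$ has order at most $r$, and $\deg Z_3k_+\le2r$. On the other hand, $Z_3k_+-\frac14\sigma_+v_-$ has degree at most $r+2q$. But $\deg(\sigma_+v_-)=3\beta+q$ exceeds $r+2q$. It also exceeds $2r=\frac32r+\frac12r$. This contradiction completes the proof.
\end{proof}

We turn to the poles of $w$.

\begin{lemma}\label{poles}
We have $\td F_0=1$. Consider a place of $F$ over $\K$ at which $w$ has a pole. Then:
\begin{enumerate}
\item[(i)] the vector field $u$ vanishes at this place;
\item[(ii)] if $z$ is a local parameter, the horizontal gradient of $\log z$ has the same degree as $w$;
\item[(iii)] there is a basic null vector $\ell_*\neq 0$ with $\deg(w\cdot\ell_*)\le-\deg w$, and $\deg(w\cdot X)\le0$ for every basic $X\perp\ell_*$.
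\end{enumerate}
\end{lemma}

\begin{proof}
We treat two situations together.
\begin{itemize}
\item[(a)] $\td F_0=1$. We use the given place, and choose $\pi$ so that $\deg y=\deg w$.
\item[(b)] $\td F_0=2$. We use a degree trivial on $\K(\zeta)$ with $\deg y>0$.
\end{itemize}
In both situations $\deg\zeta\le0$, and we normalize $\deg y=1$. By Lemma \ref{algebraic}, the elements of $F$ are Puiseux series in $1/y$ with coefficients in $\K$ in (a), and algebraic over $\K(\zeta)$ in (b). For $X\in\{\pi,e,\ell\}$, the derivative $\nabla_X$ acts on functions as
\[
(X\log y)\,y\partial_y+(X\zeta)\partial_\zeta+(\text{an operator of order at most }0).
\]
Put $\mu=u\log y$ and $\nu=\dot\zeta$, so that $u=\mu\,y\partial_y+\nu\partial_\zeta$. The terms with $\partial_\zeta$ are absent in (a). Put $d=\max(\deg\mu,\deg\nu)$.

Subscripts now denote components in the frame $(\pi,e,\ell)$. Let $B_X=e\cdot\nabla_X\ell$. Then
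\[
\nabla_Xw=\rho\{-B_X\pi+(yB_X+L_X)e+yA_X\ell\},
\]
where $A_X=X\log y+O(1)$ and $B_X=X\zeta+O(1)$. Equations \eqref{W} become
\begin{equation}\label{AB}
\begin{aligned}
B_\pi&=A_e+2\kappa_e-(2\kappa_\pi+L_\pi)/y,& A_\ell&=-2\kappa_\ell-B_\pi/y,\\
B_e&=3\kappa_\ell+(2B_\pi+\kappa_e-L_e)/y,& B_\ell&=-(B_e+2\kappa_\ell+L_\ell)/y .
\end{aligned}
\end{equation}
Up to errors $O(\kappa,y)$, the symmetric part of \eqref{K} gives
\begin{align}
\nabla_\pi\kappa_\pi+\kappa_\pi^2&=2\eps\rho^2y^2,\label{pp}\\
\nabla_\pi\kappa_e+\nabla_e\kappa_\pi+(B_\pi+2\kappa_e)\kappa_\pi&=0,\label{pe}\\
\nabla_\pi\kappa_\ell+\nabla_\ell\kappa_\pi-B_\pi\kappa_e+2\kappa_\pi\kappa_\ell&=0,\label{pl}\\
\nabla_e\kappa_e+B_e\kappa_\pi+\kappa_e^2=0,\qquad \nabla_\ell\kappa_\ell-B_\ell\kappa_e+\kappa_\ell^2&=0.\label{ee}
\end{align}
Here the derivatives act on the component functions. By \eqref{br}, up to horizontal fields of degree at most $0$ in the second line,
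\begin{equation}\label{brs}
\begin{gathered}
{}[u,\pi]=\kappa_\pi u,\qquad [u,e]=\kappa_eu-\nu\pi,\\
[\pi,e]=-B_\pi\pi\pm2i\rho y\,u,\qquad [\pi,\ell]=B_\pi e\pm2i\rho\,u .
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{The leading terms.}
Let $a=\max(\deg A,\deg B)$. Applying the first line of \eqref{br} to $\log y$ and $\zeta$ shows that $\deg\kappa\le\max(a,0)$. So $a\ge1$ by \eqref{pp}. The formula for $[\pi,e]$ gives $d+1\le2a$.

Take the classes of $A,B,\kappa$ in degree $a$. By \eqref{AB},
\[
B_\ell=0,\qquad A_\ell=-2\kappa_\ell,\qquad B_e=3\kappa_\ell,\qquad B_\pi=A_e+2\kappa_e .
\]
The second equation of \eqref{ee} gives $(1-2a)\kappa_\ell^2=0$, so $\kappa_\ell=A_\ell=B_e=0$. The first gives $(aA_e+\kappa_e)\kappa_e=0$, and $[\pi,\ell]\log y$ gives $B_\pi A_e=0$. Since $a\ne\frac12$, these equations force $A_e=\kappa_e=B_\pi=0$. Thus $A_\pi$ is the only component of $A$ or $B$ of degree $a$.

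Now $[u,e]\log y$ shows that $\deg\nu<d$, so $\deg\mu=d$. Then $[u,\pi]\log y$ gives $\kappa_\pi=(a-d)A_\pi$ in degree $a$. By \eqref{pp},
\[
(a-d)(2a-d)A_\pi^2=2\eps\rho^2y^2\quad\text{in degree }2a .
\]

Suppose $a>1$. Then $d=a$ and $\deg\kappa<a$. Since $\curl\kappa=-2v$ has degree $a+1$, we have $\deg\kappa\geq1$. The symmetric part of $\nabla\kappa$ then has the nonzero leading term $(\deg\kappa)A_\pi\,\ell\odot\kappa$. Its degree is $a+\deg\kappa>2\deg\kappa$, contrary to \eqref{K}. Hence
\[
a=1,\qquad d<1,\qquad \deg\kappa_\pi=1 .
\]

\smallskip\noindent
\emph{The next terms.}
Put $\gamma=\max(\deg A_e,\deg\kappa_e,\deg B_\pi,d,0)$, so that $\gamma<1$. If $\deg\kappa_\ell>0$, the leading terms of $\nabla_\ell\kappa_\pi$ and $2\kappa_\pi\kappa_\ell$ cancel by \eqref{AB}, and \eqref{pl} gives $1+\deg\kappa_\ell\le2\gamma$. Hence $\kappa_\ell$, $A_\ell$ and $B_e$ have degree at most $\max(2\gamma-1,0)$.

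Suppose $\gamma>0$. Then this bound is less than $\gamma$. Take the classes of $A_e,\kappa_e,B_\pi$ in degree $\gamma$. In the equation
\[
u(\nabla_\pi\zeta)=\nabla_\pi\nu+\kappa_\pi\nu,
\]
the left side has degree at most $d+\gamma$. The class of the right side in degree $1+\deg\nu$ is $(\deg\nu+1-d)A_\pi\nu$. Hence $\deg\nu\le d+\gamma-1$, and $\mu B_\pi=A_\pi\nu$ in degree $d+\gamma$.

Put $\tau=\gamma-d\ge0$. Then $[u,e]\log y$, \eqref{AB} and \eqref{pe} give
\[
\kappa_e=\tau A_e+B_\pi,\qquad B_\pi=A_e+2\kappa_e,\qquad \gamma\kappa_e+(1-d)(A_e+B_\pi+2\kappa_e)=0 .
\]
Therefore $\{\gamma(1+\tau)+(1-d)(2+4\tau)\}A_e=0$. The coefficient is positive, so all three classes vanish. Thus $d=\gamma$. But then $\rho y\mu$ is the only term of degree $1+\gamma$ in the equation for $[\pi,e]\log y$, which is impossible.

So $\gamma=0$. In other words,
\begin{equation}\label{small}
\deg\nu<d\le0,\qquad \kappa_e,\kappa_\ell,A_e,A_\ell,B_\pi,B_e,\,yB_\ell=O(1).
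\end{equation}

\smallskip\noindent
\emph{Conclusion.}
In situation (b), take $X=e$ and $Y=\ell$ in \eqref{V}. We have $w_\ell=0$, $v_\ell=-\rho\nu$, $v_e=\rho y\nu$, and
\[
\nabla_ev\cdot\ell=\nabla_ev_\ell-B_ev_e+O(v_\ell).
\]
By \eqref{small} and \eqref{R}, every term has degree less than $1$, except $T(\ell,\kappa\times e)=\pm iT(\ell,\ell)\kappa_\pi+O(1)$. Hence $T(\ell,\ell)=0$. So $T$ is a multiple of $h$, contrary to Lemma \ref{bounds}(ii). Thus (b) does not occur.

In situation (a), assertion (i) follows from $d\le0$, and (ii) from $\deg A=1$. Since $\nabla_\pi\zeta=O(1)$, we have $\deg(y\partial_y\zeta)\le-1$. So $\deg(\zeta-\zeta_*)\le-1$ for some $\zeta_*\in\K$. Now (iii) follows from $n=e+y\ell$, with $\ell_*$ the value of $\ell$ at $\zeta_*$.
\end{proof}

\begin{lemma}\label{trig}
There are $\xi\in F$ with $\xi\bar\xi=1$, real basic scalars $\lambda\neq0$ and $s$, real basic vectors $E$ and $C$, and a basic null vector $\alpha\ne0$ with the following properties. The vector $E$ is a unit vector, $\alpha\times E=i\alpha$, and
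\begin{equation}\label{fourier}
\begin{gathered}
\dot\xi=i\lambda\xi,\qquad \nabla\log\xi=iC+\xi\alpha-\bar\xi\bar\alpha,\\
\kappa=\kappa_0+\xi\alpha+\bar\xi\bar\alpha,\qquad w=sE+\eta\xi\alpha+\bar\eta\bar\xi\bar\alpha,
\end{gathered}
\end{equation}
where $\kappa_0=-\nabla\lambda/\lambda$ and $\eta^2=\eps$.
\end{lemma}

\begin{proof}
By Lemmas \ref{algebraic} and \ref{poles}, $F$ is the function field of a smooth projective curve over $\K$.

We first show that $u$ and the basic horizontal derivatives preserve the local ring at every place where $w$ is finite. Let $z$ be a local parameter there, with $\deg z=-1$. Put $A=-\nabla\log z$, $a=\deg A$ and $d=\deg(u\log z)$. We must show that $a,d\le1$.

Suppose not. Since $\deg w=0$, the second formula of \eqref{br} shows that $a>0$ and $d<2a$, because the leading terms of a bracket cancel. The first formula gives $\kappa=(a-d)A$ in degree $a$. Then \eqref{K} gives $(a-d)(2a-d)=0$. So $d=a>1$ and $\deg\kappa<a$. As in the proof of Lemma \ref{poles}, the symmetric part of \eqref{K} excludes $0<\deg\kappa<a$. Hence $\kappa$ is finite.

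In the completion, we can choose $z$ so that $u=\partial_\tau$ with $\tau=z^a$. The horizontal derivative is then the coefficientwise derivative plus $\hat A\,\partial_\tau$, where $\hat A$ is finite, $\hat A(0)\ne0$ and $\partial_\tau\hat A=\kappa$. Let $j_\kappa,j_w\in(0,\infty]$ be the least nonintegral exponents of $\tau$ in $\kappa$ and $w$.

If $j_\kappa<\infty$, the symmetric part of $\nabla\kappa$ contains the exponent $j_\kappa-1$, so $j_w\le j_\kappa-1$ by \eqref{K}. If $j_w<\infty$, then $\partial_\tau w=-\frac12\curl\kappa$ gives $j_w\ge j_\kappa$. Hence $j_\kappa=j_w=\infty$. It follows that $F\subset\K((\tau))$, which is absurd because $a>1$. This proves our assertion.

Together with Lemma \ref{poles}(i), it shows that $u$ is a nonzero regular vector field on the curve which vanishes at the poles of $w$. Such poles exist, since $w$ is not basic. None is fixed by conjugation, since the leading direction of $w$ would then be real and null. So $u$ has at least two zeros. Hence the curve is rational, and $u$ has exactly two zeros, which are conjugate.

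Thus $F=\K(z)$, where $z\bar z=1$ and $\dot z=i\lambda_0z$ with $\lambda_0$ real and basic. The vectors $w$ and $\nabla\log z=\sum_jA_jz^j$ are Laurent polynomials in $z$. By Lemma \ref{poles}(ii), they have the same degree $c$, and $A_{-j}=-\bar A_j$. By \eqref{br},
\[
\kappa=\sum_jjA_jz^j-\nabla\lambda_0/\lambda_0 .
\]

Apply Lemma \ref{poles}(iii) at $z=\infty$ and, by conjugation, at $z=0$. It shows that $w\cdot\ell_*$ is a basic multiple of $z^{-c}$. It also shows that $w\cdot E$ is basic, where $E$ is a real unit normal to $\ell_*$ and $\bar\ell_*$. So $w=sE+z^c\alpha'+\bar z^c\bar\alpha'$ with $\alpha'$ a nonzero basic multiple of $\ell_*$.

Suppose that $A_j\ne0$ for some $0<j<c$, and take the largest such $j$. The coefficient of $z^{c+j}$ in the symmetric part of \eqref{K} gives $(c+j)^2A_c\odot A_j=0$, a contradiction. Now put $\xi=z^c$, $\lambda=c\lambda_0$ and $\alpha=cA_c$. The coefficient of $\xi^2$ in \eqref{K} gives $\alpha\otimes\alpha=\eps\,\alpha'\otimes\alpha'$, so $\alpha'=\eta\alpha$ with $\eta^2=\eps$. We choose the sign of $E$ so that $\alpha\times E=i\alpha$.
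\end{proof}

We can now finish the proof.

\begin{theorem}[Theorem \ref{main} restated]
Let $(M^4,g)$ be a smooth connected Lorentzian manifold with $\Ric=\Lambda g$. Then every smooth rigid motion on $M$ is irrotational or isometric.
\end{theorem}

\begin{proof}
Suppose that $w\neq0$ and $\dot w\ne0$ at some point. Then \eqref{fourier} holds with $\eps=-1$, so $\eta=\pm i$. Put $\nabla'\alpha=\nabla\alpha+iC\otimes\alpha$ and $r^2=\alpha\cdot\bar\alpha>0$. Then
\[
\nabla(\xi\alpha)=\xi\nabla'\alpha+\xi^2\alpha\otimes\alpha-\bar\alpha\otimes\alpha .
\]
We compare powers of $\xi$.

The coefficients of $\xi$ in $\curl\kappa=-2\dot w$ and in $\curl w=-2\kappa\times w$ are
\[
\curl'\alpha=-2i\lambda\eta\,\alpha,\qquad \eta\curl'\alpha=-2\eta\,\kappa_0\times\alpha-2is\,\alpha .
\]
So $\kappa_0\times\alpha$ is parallel to $\alpha$. Since $\kappa_0$ is real, $\kappa_0=kE$ with $k$ real, and then $s=-\lambda+\eta k$. As $\eta$ is imaginary, we get $k=0$ and $s=-\lambda$. Thus $\kappa_0=0$, and $s$ is a nonzero constant.

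The coefficient of $\xi$ in the symmetric part of \eqref{K} is
\[
\operatorname{Sym}\nabla'\alpha=-4\eta s\,E\odot\alpha .
\]
Evaluate this on $(E,E)$ and on $(E,\alpha)$, and use $\alpha\cdot E=\alpha\cdot\alpha=0$. We obtain $\nabla_EE=0$ and $\alpha\cdot\nabla_\alpha E=0$. The constant term of $\dv w=\kappa\cdot w$ is $s\dv E=2(\eta+\bar\eta)r^2=0$. Hence $\nabla E$ is skew-symmetric, so $E$ is a unit Killing field of $N$. Bochner's formula gives
\[
\Ric^N(E,E)=|\nabla E|^2\ge0 .
\]

On the other hand, the constant term of the symmetric part of \eqref{K} is
\[
T=2s^2E\otimes E+2r^2(h-E\otimes E).
\]
Since $\rho^2=s^2+2r^2$, we have $\Lambda=-\operatorname{tr}T=-2\rho^2$. By \eqref{T},
\[
\Ric^N(E,E)=2s^2-4\rho^2=-2s^2-8r^2<0 .
\]
This is a contradiction in the ordered field $\K_0$.

We return to smooth functions. We have shown that $\dot w=0$ wherever $w\neq0$. Since $|w|$ is constant along the fibers, $\dot w=0$ everywhere. Differentiating \eqref{W} along $u$ now gives $\dot\kappa\cdot w=0$ and $\dot\kappa\times w=0$. So $\dot\kappa=0$ wherever $w\ne0$.

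Locally, $w$ is a vector field on $N$, and \eqref{W} gives $|\dv w|+|\curl w|\le C_0|w|$ for some constant $C_0$. By the theorem of Aronszajn, Krzywicki and Szarski \cite{AKS}, a smooth $1$-form on a connected Riemannian manifold that satisfies this inequality locally and vanishes on a nonempty open set is zero. As $M$ is connected, either $w=0$ on $M$, or $w\ne0$ on a dense set.

In the first case the motion is irrotational. In the second case, $\dot\kappa=0$ and $\curl\kappa=-2\dot w=0$ on all of $M$. So the horizontal $1$-form dual to $\kappa$ is closed, and locally it equals $d\log\psi$ for a positive function $\psi$ with $\dot\psi=0$. By \eqref{br}, $\mathcal L_u\theta=-d\log\psi$, so $\mathcal L_{\psi u}\theta=0$. Also $\mathcal L_{\psi u}\phi^*h=0$. Hence $\psi u$ is a Killing field.
\end{proof}

\end{document}
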